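\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{E_{\alpha,\beta}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dist}{dist}

\title{Nodal solutions of $(p,q)$-Laplace equations with two parameters:\\
the second eigenvalue threshold and resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for
$-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$ with $1<q<p$.
If $p>2q$, we prove that a solution with positive energy and exactly two nodal domains exists for all $\alpha>\lambda_2(p)$ and $\beta<\lambda_2(q)$, with no nonresonance assumption. If $p\le 2q$, the same holds, for each $\beta$, outside a bounded null set of resonant values of $\alpha$. Outside this set, and for all $p>q$, each $k\ge2$ such that $\alpha-\lambda_k(p)$ and $\beta-\lambda_k(q)$ have opposite signs contributes a pair of nodal solutions. We also show that in every dimension $N\ge2$, unlike for $N=1$, nodal solutions can exist when $\alpha<\lambda_2(p)$ and $\beta<\lambda_2(q)$.
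\end{abstract}

\section{Introduction}

This article concerns nodal (that is, sign-changing) solutions of the problem
\begin{equation*}\tag{$GEV;\alpha,\beta$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u &&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation*}
where $1<q<p$, $\alpha,\beta\in\R$, and $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class $C^2$.

The equation is close to the eigenvalue problem for $-\Delta_q$ when $u$ is small, and to the one for $-\Delta_p$ when $u$ is large. One therefore expects a nodal solution whenever $\alpha$ and $\beta$ lie on opposite sides of the respective second eigenvalues. Bobkov and Tanaka \cite{BT} obtained a part of this picture. For $\alpha>\lambda_2(p)$ they found a solution with two nodal domains if $\beta$ is below a value $\beta_{\mathcal L}(\alpha)$, which tends to $\lambda_1(q)$ as $\alpha\to+\infty$. For $\alpha<\lambda_2(p)$ and $\beta>\lambda_2(q)$ they found a nodal solution except at one point of the $(\alpha,\beta)$-plane. Multiple solutions, in general without information on their sign, were obtained later in \cite{BT23}. See also \cite{CD} for nontrivial solutions in the nonresonant case with $q=2$, \cite{BT15,BT18,BT22} for positive solutions, and the survey \cite{MM}.

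Our aim is to reach the threshold $\beta=\lambda_2(q)$, keeping the count of nodal domains, and to treat higher eigenvalues in the same way. There are two obstacles. The nodal Nehari method of \cite{BT} needs both $u^+$ and $u^-$ to have positive energy, which is no longer guaranteed above $\beta_{\mathcal L}(\alpha)$. Moreover, the energy may lose compactness along eigenfunctions of $-\Delta_p$, about which little is known.

\subsection{Notations and preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $W:=W_0^{1,p}(\Omega)$, $\|v\|:=\|\nabla v\|_p$, and $v^\pm:=\max\{\pm v,0\}$. Balls and distances refer to $\|\cdot\|$ unless stated otherwise, and $\dist(v,\emptyset):=+\infty$. Solutions are the critical points on $W$ of
$$
\E:=\tfrac1pH_\alpha+\tfrac1qG_\beta,\qquad
H_\alpha(v):=\|\nabla v\|_p^p-\alpha\|v\|_p^p,\qquad
G_\beta(v):=\|\nabla v\|_q^q-\beta\|v\|_q^q .
$$
Solutions, and eigenfunctions of $-\Delta_r$, belong to $C^1(\overline\Omega)$ \cite{L}. The nonzero nonnegative ones are positive in $\Omega$ by the strong maximum principle \cite{PS}. A nodal domain of a solution $u$ is a component $D$ of $\{u\ne0\}$. One has $u1_D\in W$ \cite[Lemma~5.6]{CFG}.

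Let $Q_r(v):=\|\nabla v\|_r^r/\|v\|_r^r$, and let $\gen$ denote the Krasnosel'skii genus (see \cite{S} for its properties). The variational eigenvalues of $-\Delta_r$ are
$$
\lambda_k(r):=\inf\big\{\max\nolimits_F Q_r:\ F\subset W_0^{1,r}(\Omega)\setminus\{0\}\text{ compact and symmetric},\ \gen F\ge k\big\}.
$$
Here $\lambda_1(r)$ and $\lambda_2(r)$ are the two smallest eigenvalues. The first one is simple, with an eigenfunction $\varphi_r>0$, $\|\varphi_r\|_r=1$, and all eigenfunctions of other eigenvalues change sign. Let $\Sigma_k$ be the family of compact symmetric sets $F\subset W\setminus\{0\}$ with $\gen F\ge k$. By density, $\lambda_k(q)$ can also be computed over $\Sigma_k$ \cite[Appendix~A]{BT23}. Finally, set
$$
S:=\{v\in W:\ \|v\|_p=1\},\qquad P:=\{v\in W:\ v\ge0\},\qquad F^\circ:=F\setminus(P\cup-P).
$$

\subsection{Main results}

The resonance that matters for us is described by the set
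$$
Z:=\{(\alpha,\beta):\ G_\beta(\varphi)=0\text{ for some sign-changing eigenfunction $\varphi$ of $-\Delta_p$ with eigenvalue $\alpha$}\}.
$$
For each $\beta\in\R$ we define in \eqref{eq:Lambda} a set $\Lambda(\beta)\subset\R$ with the following properties (Lemma~\ref{lem:Lambda}):
\begin{itemize}
\item $\Lambda(\beta)$ has Lebesgue measure zero;
\item if $\alpha\in\Lambda(\beta)$, then $(\alpha,\beta)\in Z$; in particular, $\alpha\ge\lambda_2(p)$ and $\beta>\lambda_1(q)$;
\item for each $\beta_0$ there is $\alpha_0$ such that $\Lambda(\beta)\subset[\lambda_2(p),\alpha_0]$ for all $\beta\le\beta_0$.
\end{itemize}

\begin{theorem}\label{thm:two}
Let $\alpha>\lambda_2(p)$ and $\beta<\lambda_2(q)$. Assume that $p>2q$ or $\alpha\notin\Lambda(\beta)$. Then $(GEV;\alpha,\beta)$ has a solution $u$ with $\E(u)>0$ and exactly two nodal domains.
\end{theorem}

For comparison, \cite[Theorem~1.5]{BT} gives this conclusion for $\alpha>\lambda_2(p)$ and $\beta<\beta_{\mathcal L}(\alpha)$, where
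$$
\beta_{\mathcal L}(\alpha):=\inf\{Q_q(v^+):\ v\in W,\ v^\pm\ne0,\ H_\alpha(v^\pm)\le0\}>\lambda_1(q).
$$
Testing with smooth functions shows that $\beta_{\mathcal L}(\alpha)\to\lambda_1(q)$ as $\alpha\to+\infty$. For large $\alpha$, Theorem~\ref{thm:two} thus gains the interval $[\beta_{\mathcal L}(\alpha),\lambda_2(q))$ for all $p>q$. The constant $\lambda_2(q)$ cannot be increased in general, see Remark~\ref{rem:sharp}. For $\alpha$ close to $\lambda_2(p)$ one may have $\beta_{\mathcal L}(\alpha)>\lambda_2(q)$, and then the two results complement each other.

\begin{theorem}\label{thm:mult}
Let $\alpha\notin\Lambda(\beta)$, and let $n$ be the number of indices $k\ge2$ such that
\begin{equation}\label{eq:cross}
(\alpha-\lambda_k(p))(\beta-\lambda_k(q))<0 .
\end{equation}
Then $(GEV;\alpha,\beta)$ has at least $n$ distinct pairs $\pm u$ of nodal solutions. Their energy has the sign of $\alpha-\lambda_k(p)$, which is the same for all these $k$.
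\end{theorem}

In particular, a nodal solution with negative energy exists for all $\alpha<\lambda_2(p)$ and $\beta>\lambda_2(q)$, including the point $(\lambda_1(p),Q_q(\varphi_p))$ excluded in \cite[Theorem~1.7]{BT}. Hence, \emph{if $p>2q$, a nodal solution exists whenever $(\alpha-\lambda_2(p))(\beta-\lambda_2(q))<0$.}

Theorem~\ref{thm:mult} also extends \cite[Theorem~1.6]{BT}, where $\alpha$ must be a limit of non-eigenvalues and $\beta$ must exceed $Q_q$ on the eigenspace of $\alpha$ (see Remark~\ref{rem:DR}). In \cite{BT23}, multiple solutions with negative energy are obtained in the range \eqref{eq:cross} when $G_\beta$ does not vanish on that eigenspace. Those with positive energy are obtained there for $\beta$ below a curve which equals $\lambda_1(q)$ for large $\alpha$.

If $N=1$, there are no nodal solutions for $\alpha\le\lambda_2(p)$ and $\beta\le\lambda_2(q)$ \cite[Theorem~1.4]{BT}. The case $N\ge2$ was left open there, and the answer is different.

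\begin{theorem}\label{thm:box}
For every $N\ge2$ and $1<q<p$ there exist a smooth bounded domain $\Omega\subset\R^N$ and parameters $\alpha<\lambda_2(p)$, $\beta<\lambda_2(q)$ for which $(GEV;\alpha,\beta)$ has a nodal solution.
\end{theorem}

We do not know whether the assumption $\alpha\notin\Lambda(\beta)$ can be dropped from Theorem~\ref{thm:two} when $p\le2q$, or from Theorem~\ref{thm:mult}. The borderline $p=2q$ is known to govern the behavior of $\E$ at the \emph{first} eigenvalue of $-\Delta_p$, see \cite{BT18,BT22,B26}.

We fix the energy and regard $\alpha$ as a critical value of a homogeneous quotient. This is the nonlinear Rayleigh quotient method of Il'yasov \cite{I}, in the form of the energy curves of Ramos Quoirin, Siciliano and Silva \cite{QSS}. In our case $G_\beta$ changes sign, so the quotient has spurious critical points, namely eigenfunctions of $-\Delta_p$, and the curves may have flat pieces. We also use flows preserving the cones $\pm P$, as in \cite{BL}, and a variant of Struwe's monotonicity trick \cite{S}. The use of paths and of the strong maximum principle to count nodal domains goes back to \cite{CFG2}. The main new step is to show that a minimax set can be rerouted around every critical point with three or more nodal domains and, if $p>2q$, around every spurious one.

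Section~\ref{sec:minimax} sets up the minimax scheme, and Section~\ref{sec:two} contains the rerouting arguments. The theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} compares the first eigenvalues of $-\Delta_p$ and $-\Delta_q$ in different domains.

\section{Nodal solutions with prescribed energy}\label{sec:minimax}

\subsection{Auxiliary results}

Fix $\beta$ and write $G:=G_\beta$. For $g\in\R$ put $\omega_\gamma(g):=\gamma(g^+)^{p/q}$ if $\gamma\ge0$, and $\omega_\gamma(g):=\gamma(g^-)^{p/q}$ if $\gamma<0$. This function is $C^1$ in $g$ and nondecreasing in both $g$ and $\gamma$. The functional
$$
R_\gamma(v):=\frac{\|\nabla v\|_p^p+\omega_\gamma(G(v))}{\|v\|_p^p}
$$
is even, $0$-homogeneous and $C^1$ on $W\setminus\{0\}$. Since $G$ is bounded from below on $S$, the sets $\{v\in S: R_\gamma(v)\le M\}$ are bounded in $W$, uniformly for bounded $\gamma$. If $R_\gamma(v)=\alpha$, then
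$$
\frac{\|v\|_p^p}{p}R_\gamma'(v)=\frac1pH_\alpha'(v)+\frac{s(v)}{q}G'(v),
\qquad
s(v):=\begin{cases}|\gamma|\,|G(v)|^{p/q-1}&\text{if }\gamma G(v)>0,\\0&\text{otherwise.}\end{cases}
$$
So a critical point $v$ at the level $\alpha$ is of one of two kinds. If $s(v)=0$, it is an eigenfunction of $-\Delta_p$ with eigenvalue $\alpha$. If $s(v)>0$, then $u:=s(v)^{-1/(p-q)}v$ solves $(GEV;\alpha,\beta)$, $s(u)=1$, and
\begin{equation}\label{eq:energy}
\E(u)=\frac{p-q}{pq}\,G(u)=\frac{p-q}{pq}\,\operatorname{sign}(\gamma)\,|\gamma|^{-q/(p-q)} .
\end{equation}

For $k\ge2$ and $F\in\Sigma_k$ we have $F^\circ\ne\emptyset$, since otherwise $\gen F=1$. Define
$$
a_k(\gamma):=\inf_{F\in\Sigma_k}\ \sup_{F^\circ}R_\gamma,\qquad k\ge2 .
$$
By homogeneity it suffices to use sets $F\subset S$.

\begin{lemma}\label{lem:nodalchar}
Let $k\ge2$, $r\in\{p,q\}$ and $F\in\Sigma_k$. Then $\sup_{F^\circ}Q_r\ge\lambda_k(r)$.
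\end{lemma}
\begin{proof}
We may assume that $\|v\|_r=1$ on $F$. Take any $\lambda>\sup_{F^\circ}Q_r$. For $v\in F$ put $h(v):=v$ if $Q_r(v)\le\lambda$, and
$$
h(v):=\pm\big((1-t)|v|^r+t\varphi_r^r\big)^{1/r},\quad t:=\frac{Q_r(v)-\lambda}{Q_r(v)-\lambda_1(r)},
\qquad\text{if } Q_r(v)\ge\lambda \text{ and } v\in\pm P .
$$
The map $h:F\to W_0^{1,r}(\Omega)$ is odd and continuous, and $\|h(v)\|_r=1$. The functional $w\mapsto\|\nabla(w^{1/r})\|_r^r$ is convex on nonnegative functions \cite{BF}. In the second case this gives $Q_r(h(v))\le(1-t)Q_r(v)+t\lambda_1(r)=\lambda$. Hence $\lambda_k(r)\le\max_{h(F)}Q_r\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:curves}
The function $a_k$ is nondecreasing and locally Lipschitz on $\R$, and $a_k(0)=\lambda_k(p)$. If $\beta<\lambda_k(q)$, then $a_k(+\infty)=+\infty$. If $\beta>\lambda_k(q)$, then $a_k(-\infty)=-\infty$.
\end{lemma}
\begin{proof}
Monotonicity is clear. The Lipschitz property holds since $G$ is bounded on the sets $\{v\in S:R_\gamma(v)\le M\}$, uniformly for bounded $\gamma$. The value $a_k(0)$ is given by Lemma~\ref{lem:nodalchar}.

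Let $\beta<\lambda<\lambda_k(q)$, and suppose that $a_k<M$ on $(0,+\infty)$. By Lemma~\ref{lem:nodalchar}, there are $v_\gamma\in S$ with $R_\gamma(v_\gamma)<M$ and $G(v_\gamma)\ge(\lambda-\beta)\|v_\gamma\|_q^q$. They are bounded in $W$, hence relatively compact in $L^p(\Omega)$, so $\inf_\gamma\|v_\gamma\|_q>0$. Thus $R_\gamma(v_\gamma)\to+\infty$ as $\gamma\to+\infty$, a contradiction.

If $\beta>\lambda_k(q)$, there is $F\in\Sigma_k$ with $\max_FG<0$, and $\max_FR_\gamma\to-\infty$ as $\gamma\to-\infty$.
\end{proof}

We can now define
\begin{equation}\label{eq:Lambda}
\Lambda(\beta):=\{\alpha:(\alpha,\beta)\in Z\}\cap\bigcup_{k\ge2}a_k\big(\{\gamma:\ a_k'(\gamma)\text{ is zero or does not exist}\}\big).
\end{equation}

\begin{lemma}\label{lem:Lambda}
The sets $\Lambda(\beta)$ have the three properties stated before Theorem~\ref{thm:two}.
\end{lemma}
\begin{proof}
A locally Lipschitz function maps its non-differentiability points and its critical points to a null set. This is the first property, and the second one is clear. For the third one we show that $Q_q(\varphi)\to+\infty$ along eigenfunctions $\varphi$ of $-\Delta_p$ whose eigenvalues $\alpha$ tend to $+\infty$.

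Solutions of $-\Delta_pv=|v|^{p-2}v$ in the unit cube $I$ satisfy $\|v\|_{L^q(I)}\le C\|\nabla v\|_{L^q(I)}$. Otherwise, by the Poincar\'e inequality, a sequence of them would converge in $L^q(I)$ to a nonzero constant. By the interior $L^\infty$ and $C^{1,\kappa}$ estimates it would converge in $C^1_{\rm loc}(I)$, so the constant would be a solution, which is absurd.

Let $\Omega'$ be the union of the cubes of a grid of side $\alpha^{-1/p}$ which lie in $\Omega$. Scaling and summing, we get $\int_{\Omega'}|\varphi|^q\le C\alpha^{-q/p}\|\nabla\varphi\|_q^q$. Since $|\Omega\setminus\Omega'|\to0$, the H\"older and Sobolev inequalities give $\int_{\Omega\setminus\Omega'}|\varphi|^q=o(1)\|\nabla\varphi\|_q^q$.
\end{proof}

\subsection{Deformation outside the cones}

In this subsection $\gamma$ and $\alpha$ are fixed, and $R:=R_\gamma$. Put
$$
K=K(\gamma,\alpha):=\{v\in S^\circ:\ R(v)=\alpha,\ R'(v)=0\}.
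$$
For $v\ne0$ let $C(v):=\pm P$ if $v\in\pm P$, and $C(v):=W$ otherwise. Set
$$
m(v):=\sup\{\langle R'(v),v-z\rangle:\ z\in C(v),\ \|z-v\|\le1\}.
$$

\begin{lemma}\label{lem:PS}
If $\|v_n\|_p\to1$, $R(v_n)\to\alpha$ and $m(v_n)\to0$, then a subsequence of $\{v_n\}$ converges in $W$ to a critical point of $R$.
\end{lemma}
\begin{proof}
The sequence is bounded. We may assume that $C(v_n)=C$ is fixed, say $C=W$ or $C=P$, and that $v_n\rightharpoonup v\in C\cap S$. By the convexity of $C$,
\begin{equation}\label{eq:VI}
\limsup_{n\to\infty}\langle R'(v_n),v_n-z\rangle\le0\quad\text{for all }z\in C.
\end{equation}
Take $z=v$. The numbers $s(v_n)\ge0$ are bounded and $-\Delta_q$ is monotone, so $\limsup\langle-\Delta_pv_n,v_n-v\rangle\le0$. Hence $v_n\to v$ in $W$. As $\langle R'(v),v\rangle=0$, \eqref{eq:VI} yields $\langle R'(v),z\rangle\ge0$ for all $z\in C$. This finishes the case $C=W$.

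Let $C=P$, $\xi\in P$ and $\xi_j:=\min\{\xi,jv\}$. Both $\xi_j$ and $jv-\xi_j$ lie in $P$, so $\langle R'(v),\xi_j\rangle=0$. Dropping a nonnegative integral over $\{\xi\ge jv\}$, we obtain
$$
\int_{\{\xi<jv\}}\big(|\nabla v|^{p-2}+s(v)|\nabla v|^{q-2}\big)\nabla v\cdot\nabla\xi\,dx\le\int_\Omega\big(\alpha v^{p-1}+s(v)\beta v^{q-1}\big)\xi_j\,dx .
$$
Letting $j\to\infty$ gives $\langle R'(v),\xi\rangle\le0$. Thus $R'(v)$ vanishes on $P$, and hence on $W$.
\end{proof}

\begin{lemma}\label{lem:def}
The set $K$ is compact. For every $\delta>0$ there exist $\varepsilon>0$ and an odd continuous map $\eta:S\to W\setminus\{0\}$ such that:
\begin{itemize}
\item[{\rm(i)}] $\eta(S\cap P)\subset P$, and $R(\eta(v))\le R(v)$ and $\|\eta(v)-v\|\le\delta$ for all $v\in S$;
\item[{\rm(ii)}] if $R(v)\le\alpha+\varepsilon$ and $\dist(v,K)\ge\delta$, then $\eta(v)\in P\cup-P$ or $R(\eta(v))\le\alpha-\varepsilon$.
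\end{itemize}
\end{lemma}
\begin{proof}
Let $\widehat K$ be the set of all critical points in $S$ at the level $\alpha$, and $K_+:=\widehat K\cap P$. Both sets are compact by Lemma~\ref{lem:PS}.

\emph{Step 1: retraction near $\pm K_+$.} By the Sobolev inequality, there is $\kappa\in(0,|\Omega|/2)$ such that $H_{\alpha+1}(w)>0$ and $G(w)>0$ whenever $w\in W$ and $0<|\{w\ne0\}|<\kappa$. The set
$$
U:=\{v\in W:\ |\{v\le0\}|<\kappa,\ R(v)<\alpha+1\}
$$
is open and disjoint from $-U$. It contains $K_+$ by the strong maximum principle. Let $v\in U$, $v^-\ne0$ and $\mu:=R(v)$. The function
$$
t\mapsto\big(R(v^+-tv^-)-\mu\big)\|v^+-tv^-\|_p^p=H_\mu(v^+)+t^pH_\mu(v^-)+\omega_\gamma\big(G(v^+)+t^qG(v^-)\big)
$$
vanishes at $t=1$ and has a positive derivative for $t>0$. Hence $v$ is not critical, and $R(v^+-tv^-)\le R(v)$ for $t\in[0,1]$. In particular, $K=\widehat K\setminus(U\cup-U)$ is compact.

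Choose $\rho\in(0,\delta/2)$ such that $v\in U$ and $\|v^-\|\le\delta/2$ whenever $\dist(v,K_+)\le2\rho$. Take a continuous $\chi:W\to[0,1]$ with $\chi=1$ where $\dist(\cdot,K_+)\le\rho$ and $\chi=0$ where $\dist(\cdot,K_+)\ge2\rho$. The map
$$
\zeta(v):=v+\chi(v)v^--\chi(-v)v^+
$$
is odd and continuous, maps $W\setminus\{0\}$ into itself, and fixes $\pm P$. It does not increase $R$, moves points by at most $\delta/2$, and sends the $\rho$-neighborhood of $\pm K_+$ into $\pm P$.

\emph{Step 2: the flow.} Let $S_\rho:=\{v\in S:\dist(v,\widehat K)\ge\rho/2\}$. By Lemma~\ref{lem:PS}, for small $\varepsilon_0,b>0$ we have $m>b$ on the closed symmetric set
$$
Y:=\{w:\ \dist(w,S_\rho)\le\varepsilon_0,\ |R(w)-\alpha|\le\varepsilon_0\}\subset W\setminus\{0\}.
$$
For $w\in Y$ pick $z_w\in C(w)$ with $\|z_w-w\|\le1$, and an open ball $B_w\not\ni0$ centered at $w$, of radius at most $1$, such that $\langle R'(y),y-z_w\rangle>b$ for $y\in B_w$. We choose $B_w$ to meet $\pm P$ only if $w\in\pm P$, respectively. Take a locally finite, locally Lipschitz partition of unity on $W$ subordinate to the cover by these balls and $W\setminus Y$. Let $\chi_i$ be those of its members which are assigned to balls $B_{w_i}$, and put
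$$
V_0(y):=\sum_i\chi_i(y)(z_{w_i}-y),\qquad V(y):=\tfrac12\big(V_0(y)-V_0(-y)\big).
$$
The field $V$ is odd and locally Lipschitz, and $\|V\|\le2$. Moreover, $\langle R',V\rangle\le0$ on $W\setminus\{0\}$, $\langle R',V\rangle\le-b$ on $Y$, and $y+V(y)\in P$ for $y\in P$. By the last property, the flow of $V$ preserves the closed convex set $P$ \cite{De}. It also preserves $W\setminus\{0\}$, since $V(0)=0$.

Let $\vartheta$ be this flow at the time $\tau_0:=\frac12\min\{\varepsilon_0,\rho/2\}$, and let $\varepsilon:=\min\{\varepsilon_0,b\tau_0/2\}$. Then $\vartheta$ moves points by at most $\min\{\varepsilon_0,\rho/2\}$. If $v\in S_\rho$ and $R(v)\le\alpha+\varepsilon$, then the trajectory of $v$ stays in $Y$ as long as $R\ge\alpha-\varepsilon$, so $R(\vartheta(v))\le\alpha-\varepsilon$. If $v\in S\setminus S_\rho$ and $\dist(v,K)\ge\delta$, then $\vartheta(v)$ is within $\rho$ of $K_+\cup-K_+$. Hence $\eta:=\zeta\circ\vartheta$ has the required properties.
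\end{proof}

\subsection{Minimax sets and eigenfunctions}

Let $k\ge2$ satisfy \eqref{eq:cross}. By Lemma~\ref{lem:curves}, $\{\gamma:a_k(\gamma)=\alpha\}$ is a nonempty compact interval, and its elements have the sign of $\alpha-\lambda_k(p)$. Denote its left end by $\gamma_k$. We say that a compact symmetric set $L\subset K(\gamma,\alpha)$ is \emph{$k$-sufficient} if for every $\delta>0$ there is $F\in\Sigma_k$ with
\begin{equation}\label{eq:suff}
\sup\{R_\gamma(v):\ v\in F^\circ,\ \dist(v,L)\ge\delta\}<\alpha .
\end{equation}
If $a_k(\gamma)=\alpha$, then $K(\gamma,\alpha)$ itself is $k$-sufficient. To see this, apply Lemma~\ref{lem:def} with $\delta/2$ to an almost optimal set for $a_k(\gamma)$. At the left end, the eigenfunctions can be discarded.

\begin{lemma}\label{lem:left}
Let $k\ge2$ satisfy \eqref{eq:cross}, $\alpha\notin\Lambda(\beta)$ and $\gamma=\gamma_k$. Then there is a $k$-sufficient set $L_k\subset K(\gamma,\alpha)$ on which $s>0$.
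\end{lemma}
\begin{proof}
For $0<h<|\gamma|$ we have $R_\gamma=R_{\gamma-h}+h\Theta$ on $S$, where $\Theta:=(G^+)^{p/q}$ if $\gamma>0$ and $\Theta:=(G^-)^{p/q}$ if $\gamma<0$. Define a number $d$ and a relatively open set $O\subset S$ by
\begin{align*}
&d:=0,&&O:=\{v\in S:\gamma G(v)<0\}&&\text{if }(\alpha,\beta)\notin Z,\\
&d:=a_k'(\gamma)/2,&&O:=\{v\in S:\Theta(v)<d\}&&\text{if }(\alpha,\beta)\in Z .
\end{align*}
In the second case $d$ exists and is positive by \eqref{eq:Lambda}. In both cases $\Theta\le d$ on $O$, and $O$ contains all points of $K$ with $s=0$. Put $L_k:=K\setminus O$.

For small $h>0$ we have $a_k(\gamma-h)<\alpha-dh$. Choose $F_h\in\Sigma_k$, $F_h\subset S$, with $\sup_{F_h^\circ}R_{\gamma-h}<\alpha-dh$. The sets $F_h^\circ$ are uniformly bounded in $W$, and hence
\begin{equation}\label{eq:Fh}
\sup_{F_h^\circ}R_\gamma\le\alpha+Ch,\qquad \sup_{F_h^\circ\cap O}R_\gamma<\alpha .
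\end{equation}
Given $\delta>0$, choose $\delta'\in(0,\delta/2)$ such that every $v\in S$ with $\dist(v,K)<\delta'$ lies in $O$ or satisfies $\dist(v,L_k)<\delta/2$. Take $\varepsilon$ and $\eta$ from Lemma~\ref{lem:def} for $\delta'$, fix $h\le\varepsilon/C$, and put $F:=\eta(F_h)\in\Sigma_k$.

Let $\eta(v)\in F^\circ$ and $\dist(\eta(v),L_k)\ge\delta$. Then $v\in F_h^\circ$ and $\dist(v,L_k)\ge\delta/2$. Therefore either $v\in O$, or $\dist(v,K)\ge\delta'$ and $R_\gamma(\eta(v))\le\alpha-\varepsilon$. Together with \eqref{eq:Fh}, this gives \eqref{eq:suff}.
\end{proof}

\section{Solutions with two nodal domains}\label{sec:two}

Throughout this section $\alpha>\lambda_2(p)$, $0<\beta<\lambda_2(q)$, $\gamma>0$ and $K=K(\gamma,\alpha)$. We write
$$
\Psi_\gamma:=H_\alpha+\gamma(G^+)^{p/q},\qquad X:=\{v\in W:\Psi_\gamma(v)<0\}=\{v\ne0:R_\gamma(v)<\alpha\}.
$$
The set $X$ is an open symmetric cone. We call a compact connected set $\Gamma\subset W\setminus\{0\}$ a \emph{bridge} at a point $u\in\overline X$ if, for some $r>0$, it meets every component of $X$ which meets the ball $B(u,r)$.

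\subsection{Rerouting a minimax set}

\begin{lemma}\label{lem:reroute}
Let $L\subset K$ be $2$-sufficient. Assume that every $u\in L$ belongs to $\overline X$ and has a bridge $\Gamma_u$. Then there is $F'\in\Sigma_2$ such that $(F')^\circ$ is contained in the union of a compact subset of $X$ and finitely many of the sets $\pm\Gamma_u$.
\end{lemma}
\begin{proof}
Let $r_u$ be the radius associated with $\Gamma_u$. By compactness, there is $r\in(0,\dist(L,P\cup-P))$ such that each ball $B(u,4r)$, $u\in L$, lies in some $B(w,r_w)$, $w\in L$. Take a finite symmetric $r/2$-net $\{u_i\}$ in $L$, and put $B_i:=B(u_i,r)$ and $B:=\bigcup_iB_i$. Choose $v_i\in X\cap B_i$ so that opposite centers get opposite points. Let $F$ satisfy \eqref{eq:suff} with $k=2$ and $\delta=r/2$. Then the closure of $(F\setminus B)^\circ$ is a compact subset of $X$.

The compact set
$$
A_i:=\big((F\setminus B)\cap\overline{B_i}\big)\cup\{v_j:\ \overline{B_j}\cap\overline{B_i}\ne\emptyset\}
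$$
lies in $X\cap B(u_i,4r)$. So it meets finitely many components of $X$, and all of them meet one bridge $\Gamma_{w_i}$. Any compact subset of a component of $X$ is contained in a compact connected subset of that component: cover it by finitely many balls in the component, join its points to the centers by segments, and join the centers by polygonal lines. Hence $A_i$ is contained in a compact connected set $C_i$ which is the union of $\Gamma_{w_i}$ and a compact subset of $X$.

Put $F':=(F\setminus B)\cup\bigcup_i(C_i\cup-C_i)$, and suppose that there is an odd continuous map $f:F'\to\{-1,1\}$. It equals $f(v_i)$ on $C_i$. In particular, $f(v_i)=f(v_j)$ if $\overline{B_i}\cap\overline{B_j}\ne\emptyset$. So the map equal to $f$ on $F\setminus B$ and to $f(v_i)$ on $F\cap\overline{B_i}$ is well defined, odd and continuous on $F$. This contradicts $\gen F\ge2$. Thus $F'\in\Sigma_2$.
\end{proof}

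\subsection{Critical points with more than two nodal domains}

\begin{lemma}\label{lem:three}
Let $u\in K$ satisfy $s(u)>0$ and have at least three nodal domains. Then $u\in\overline X$, and all points of $X$ close to $u$ lie in one component of $X$. In particular, $u$ has a bridge consisting of one point of $X$.
\end{lemma}
\begin{proof}
Write $\Psi:=\Psi_\gamma$. Since $X$ is a cone, we may rescale $u$ so that $s(u)=1$. Then $u$ solves $(GEV;\alpha,\beta)$. With $g:=G(u)>0$, we have
\begin{equation}\label{eq:level}
\Psi(v)=H_\alpha(v)+g,\quad \Psi'(v)=p\,\E'(v)\qquad\text{whenever }G(v)=g .
\end{equation}

\emph{Step 1: a loop through $u$.} For each nodal domain $D$, testing the equation with $u1_D$ gives $H_\alpha(u1_D)=-G(u1_D)$. At most one $D$ has $G(u1_D)\le0$. Otherwise $Q_q\le\beta$ on a two-dimensional subspace, contrary to $\beta<\lambda_2(q)$. Choose two nodal domains $D_1,D_2$ such that $u_i:=u1_{D_i}$ satisfy $g_i:=G(u_i)>0$. If $u$ has more than three nodal domains, choose them so that $u_1$ and $u_2$ have the same sign. Then $u_0:=u-u_1-u_2\ne0$, and $u_0$ or $u_1+u_2$ has constant sign.

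Consider the closed curve
$$
\ell:=\{u_0+t_1u_1+t_2u_2:\ g_1|t_1|^q+g_2|t_2|^q=g_1+g_2\}.
$$
On $\ell$ we have $G=g$, and by \eqref{eq:level}
\begin{equation}\label{eq:loop}
\Psi=g_1+g_2-g_1|t_1|^p-g_2|t_2|^p .
\end{equation}
By Jensen's inequality, $\ell$ lies in $X$ except for the four points $u_0\pm u_1\pm u_2$. In particular, $u\in\overline X$.

The three of these points other than $u$ are not critical for $\Psi$. Indeed,
$$
\E'(u_0\pm u_1\pm u_2)=\E'(u_0)\pm\E'(u_1)\pm\E'(u_2).
$$
If this vanished at one of them, as it does at $u$, then $u_1$, or $u_2$, or both $u_0$ and $u_1+u_2$ would be solutions. In each case we would have a nonzero solution of constant sign vanishing on an open set, which is impossible. By the implicit function theorem, each of the three points has a neighborhood whose intersection with $X$ is connected. Therefore $\ell\cap X$ lies in one component $X_0$ of $X$.

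It remains to show that if $v_n\in X$ and $v_n\to u$ in $W$, then $v_n\in X_0$ for large $n$.

\emph{Step 2: we may assume that $v_n\to u$ uniformly.} For $v,z\in W$ put
$$
l_r(v,z):=\|v\|_r^r+r\int_\Omega|v|^{r-2}v(z-v)\,dx\le\|z\|_r^r,
$$
$$
\Psi^v(z):=\|\nabla z\|_p^p-\alpha\, l_p(v,z)+\gamma\big[\big(\|\nabla z\|_q^q-\beta\, l_q(v,z)\big)^+\big]^{p/q}.
$$
The functional $\Psi^v$ is $C^1$, strictly convex and coercive. As $\alpha,\beta>0$, we have $\Psi^v\ge\Psi$, with equal values and derivatives at $z=v$. Let $T(v)$ be the minimizer of $\Psi^v$. If $v\in X$, the segment from $v$ to $T(v)$ lies in $X$.

The sequence $z_n:=T(v_n)$ is bounded. By the convexity of the last two terms of $\Psi^{v_n}$,
$$
p\,\langle-\Delta_pz_n+\Delta_pu,z_n-u\rangle\le-\langle(\Psi^{v_n})'(u),z_n-u\rangle\to0,
$$
because $(\Psi^{v_n})'(u)\to\Psi'(u)=0$. Hence $z_n\to u$ in $W$. The Euler--Lagrange equation for $z_n$ is
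$$
-\Delta_pz_n-s_n\Delta_qz_n=f_n:=\alpha|v_n|^{p-2}v_n+s_n\beta|v_n|^{q-2}v_n,\qquad\text{where } s_n\to s(u)=1 .
$$
Suppose that $\{v_n\}$ is bounded in $L^\sigma(\Omega)$ for some $\sigma\ge p$. Testing with truncations of $|z_n|^{\sigma-p}z_n$ and discarding the nonnegative $q$-term, we get
$$
\|z_n\|_{\nu\sigma}^{p-1}\le C\|f_n\|_{\sigma/(p-1)}\le C',
$$
where $\nu>1$ comes from the Sobolev inequality and depends only on $p$ and $N$. If $\sigma/(p-1)>N/p$, Stampacchia's truncation argument bounds $\{z_n\}$ in $L^\infty(\Omega)$. If $\{v_n\}$ is bounded in $L^\infty(\Omega)$, then $\{z_n\}$ is bounded in $C^{1,\kappa}(\overline\Omega)$ for some $\kappa>0$ by \cite{L}.

Consequently, for some $j$ independent of $n$, the iterates $T^j(v_n)$ converge to $u$ both in $W$ and uniformly. Each of them lies in the same component of $X$ as $v_n$, so we may replace $v_n$ by $T^j(v_n)$.

\emph{Step 3: a concave path through $v_n$.} Let $\delta_n:=\|v_n-u\|_\infty\to0$ and
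$$
w_{i,n}:=\operatorname{sign}(v_n)(|v_n|-\delta_n)^+\,1_{D_i},\qquad i=1,2 .
$$
If $u>0$ in $D_i$, then $w_{i,n}=\min\{(v_n-\delta_n)^+,u_i\}$, and the case $u<0$ is symmetric. Hence $w_{i,n}\in W$ and $w_{i,n}\to u_i$ in $W$. Moreover, $|w_{1,n}|+|w_{2,n}|\le|v_n|$, and $\nabla w_{i,n}=\nabla v_n$ a.e.\ on $\{w_{i,n}\ne0\}$.

Put $t_1(\tau):=(1+\tau/g_1)^{1/q}$ and $t_2(\tau):=(1-\tau/g_2)^{1/q}$ for $|\tau|\le\tau_0$, where $\tau_0>0$ is so small that $|t_i-1|\le1/2$. Define
$$
y_n(\tau):=v_n+\sum_{i=1}^2(t_i(\tau)-1)w_{i,n},\qquad y(\tau):=u_0+t_1(\tau)u_1+t_2(\tau)u_2\in\ell .
$$
For $r\in\{p,q\}$ we have
$$
\|\nabla y_n(\tau)\|_r^r=\|\nabla v_n\|_r^r+\sum_{i=1}^2(t_i(\tau)^r-1)\|\nabla w_{i,n}\|_r^r .
$$
Also $|y_n(\tau)|\ge|v_n|/2$. So the first two $\tau$-derivatives of $|y_n(\tau)|^r$ are continuous functions of $(\tau,v_n,w_{1,n},w_{2,n})$ bounded by $C|v_n|^r$. Since $G(y(\tau))=g>0$, it follows that $\Psi\circ y_n\to\Psi\circ y$ in $C^2[-\tau_0,\tau_0]$. By \eqref{eq:loop},
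$$
\Psi(y(\tau))=g_1+g_2-g_1(1+\tau/g_1)^{p/q}-g_2(1-\tau/g_2)^{p/q},
$$
which has a negative second derivative. Thus $\Psi\circ y_n$ is concave for large $n$. It therefore does not exceed $\Psi(y_n(0))=\Psi(v_n)<0$ on at least one of the intervals $[-\tau_0,0]$ and $[0,\tau_0]$. Finally, $y_n(\pm\tau_0)\to y(\pm\tau_0)\in X_0$ and $X_0$ is open, so $v_n\in X_0$ for large $n$.
\end{proof}

\subsection{Eigenfunctions}

The next lemma is the only place where $p>2q$ is used. It applies to every sign-changing eigenfunction, isolated or not.

\begin{lemma}\label{lem:eigen}
Let $p>2q$, and let $\varphi\in K$ satisfy $G(\varphi)\le0$. Then $\varphi\in\overline X$, and $\varphi$ has a bridge on which $\Psi_{\gamma+1}\le0$.
\end{lemma}
\begin{proof}
Here $\varphi$ is a sign-changing eigenfunction of $-\Delta_p$ with eigenvalue $\alpha$, so $H_\alpha(\varphi^\pm)=0$. As $\Omega$ is connected, some ball in $\{\varphi>0\}$ touches $\{\varphi=0\}$ at a point $x_0\in\Omega$. By the Hopf lemma \cite{PS}, $\nabla\varphi\ne0$ in a small ball $B_0\Subset\Omega$ centered at $x_0$. In $B_0$ the equation is uniformly elliptic, so $\varphi\in C^2(B_0)$, and $\{\varphi=0\}$ is a hypersurface there. Let $\mathbf n$ be its unit normal pointing out of $\{\varphi>0\}$. Choose $\xi\in C_c^\infty(B_0;\R^N)$ with
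$$
c:=(p-1)\int_{\{\varphi=0\}\cap B_0}|\nabla\varphi|^p\,\xi\cdot\mathbf n\,dS\ne0 .
$$
For small $|\tau|$ the map $\Phi_\tau:=\mathrm{id}+\tau\xi$ is a diffeomorphism of $\Omega$. For $v\in W$ and $r\in\{p,q\}$,
\begin{equation}\label{eq:inner}
\|\nabla(v\circ\Phi_\tau^{-1})\|_r^r=\int_\Omega|(D\Phi_\tau)^{-T}\nabla v|^r\det D\Phi_\tau\,dx,\qquad
\|v\circ\Phi_\tau^{-1}\|_r^r=\int_\Omega|v|^r\det D\Phi_\tau\,dx .
\end{equation}
These expressions are smooth in $\tau$, and their $\tau$-derivatives are jointly continuous in $(\tau,v)$.

Let $h_\pm(\tau):=H_\alpha(\varphi^\pm\circ\Phi_\tau^{-1})$. The tensor
$\mathcal T:=(|\nabla\varphi|^p-\alpha|\varphi|^p)I-p|\nabla\varphi|^{p-2}\nabla\varphi\otimes\nabla\varphi$
is divergence free in $B_0$. Hence
$$
h_\pm(0)=0,\qquad h_\pm'(0)=\int_{\{\pm\varphi>0\}}\mathcal T:D\xi\,dx=\mp c .
$$
Fix $M\in\R$ with $-2pMc+h_+''(0)+h_-''(0)<0$, and define the continuous map
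$$
y(\tau,v):=(1+M\tau)\,v^+\circ\Phi_\tau^{-1}-v^-\circ\Phi_\tau^{-1},\qquad\text{so that } y(0,v)=v .
$$
The function $H_\alpha(y(\tau,\varphi))=(1+M\tau)^ph_+(\tau)+h_-(\tau)$ vanishes at $\tau=0$ together with its first derivative, and its second derivative there is negative.

Since $p/q>2$, the function $g\mapsto(g^+)^{p/q}$ is $C^2$, and it vanishes with its first two derivatives for $g\le0$. By \eqref{eq:inner} applied to $v^\pm$, the function $\psi_\mu(\tau,v):=\Psi_\mu(y(\tau,v))$ has, for each $\mu>0$, two $\tau$-derivatives which are continuous in $(\tau,v)$. As $G(\varphi)\le0$,
$$
\psi_\mu(0,\varphi)=\partial_\tau\psi_\mu(0,\varphi)=0,\qquad\partial_\tau^2\psi_\mu(0,\varphi)<0 .
$$
Choose $\tau_0,r>0$ such that $\partial_\tau^2\psi_\mu<0$ on $[-\tau_0,\tau_0]\times B(\varphi,r)$ for $\mu=\gamma$ and $\mu=\gamma+1$. Then $\Psi_{\gamma+1}\le0$ on the arc $\Gamma:=\{y(\tau,\varphi):|\tau|\le\tau_0\}$, and $y(\tau,\varphi)\in X$ for $\tau\ne0$.

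Decrease $r$ so that $y(\pm\tau_0,v)$ lies in the same component of $X$ as $y(\pm\tau_0,\varphi)$ for all $v\in B(\varphi,r)$. By concavity, each $v\in X\cap B(\varphi,r)$ is joined in $X$ to $y(\tau_0,v)$ or to $y(-\tau_0,v)$. So $\Gamma$ is a bridge.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\beta\le0$, then $\beta<\beta_{\mathcal L}(\alpha)$ and \cite[Theorem~1.5]{BT} applies. Let $\beta>0$, and suppose that there is no solution with positive energy and exactly two nodal domains. By \eqref{eq:energy}, Lemma~\ref{lem:three} then applies to every $u\in K(\gamma,\alpha)$ with $s(u)>0$, for every $\gamma>0$.

Assume that $\alpha\notin\Lambda(\beta)$. Take $\gamma=\gamma_2$ and the set $L_2$ of Lemma~\ref{lem:left}. By Lemmas~\ref{lem:reroute} and~\ref{lem:three}, there is $F'\in\Sigma_2$ such that $(F')^\circ$ lies in a compact subset of $X$. Hence $a_2(\gamma)<\alpha$, a contradiction.

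Assume that $p>2q$. This time let $\gamma$ be the \emph{right} end of the interval $\{a_2=\alpha\}$, and take $L=K(\gamma,\alpha)$, which is $2$-sufficient. Each point of $L$ is covered by Lemma~\ref{lem:three} or Lemma~\ref{lem:eigen}. Lemma~\ref{lem:reroute} gives $F'\in\Sigma_2$ and a compact set $C\subset X$ with
$$
(F')^\circ\subset C\cup\{\Psi_{\gamma+1}\le0\}.
$$
If $\gamma'\in(\gamma,\gamma+1)$ is close to $\gamma$, then $\Psi_{\gamma'}<0$ on $C$, so $R_{\gamma'}\le\alpha$ on $(F')^\circ$. Thus $a_2(\gamma')\le\alpha$, which contradicts the choice of $\gamma$ and the monotonicity of $a_2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $N=1$ and $\alpha_*:=Q_p(\varphi_q)$. If $\beta>\lambda_2(q)$ and $\alpha\ge2^p\alpha_*$, then no solution has exactly two nodal domains. Indeed, by the Hopf lemma the two nodal intervals would fill $\Omega$ up to a point, so one of them, $J$, would have length at least $|\Omega|/2$. By scaling, $\beta>\lambda_1(q;J)$ and $\alpha\ge\alpha_*(J)$. For such parameters there is no positive solution in $J$ \cite[Proposition~3]{BT15}.
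\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Since $\lambda_k(p)$ and $\lambda_k(q)$ are nondecreasing in $k$, the sign of $\alpha-\lambda_k(p)$ is the same for all $k$ satisfying \eqref{eq:cross}. Let $2\le l\le k$ be two such indices, possibly equal, with $\gamma_l=\gamma_k=:\gamma$. We claim that
\begin{equation}\label{eq:genus}
\gen L_k\ge k-l+1 .
\end{equation}
Choose $\delta>0$ such that the closed $\delta$-neighborhood of $L_k$ has the same genus as $L_k$, and take $F\in\Sigma_k$ satisfying \eqref{eq:suff} with $L=L_k$. The compact set $F_1:=\{v\in F:\dist(v,L_k)\ge\delta\}$ has genus at least $k-\gen L_k$. It is not in $\Sigma_l$, because $\sup_{F_1^\circ}R_\gamma<\alpha=a_l(\gamma)$. This proves \eqref{eq:genus}.

Taking $l=k$, we see that $L_k\ne\emptyset$. Each point of $L_k$ has a positive multiple which is a nodal solution with the energy \eqref{eq:energy} for $\gamma=\gamma_k$. If the numbers $\gamma_k$ are all different, then so are these energies. If two of them coincide, then some $L_k$ is infinite by \eqref{eq:genus}.
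\end{proof}

\begin{remark}\label{rem:DR}
In \cite{BT} the eigenvalues $\lambda_k(r)$ are defined by means of odd continuous images of the sphere $S^{k-1}$ instead of sets of genus at least $k$. The two definitions agree for $k=1,2$. Section~\ref{sec:minimax} applies without change to that class, which is invariant under odd continuous maps. So does the conclusion $L_k\ne\emptyset$, since for $L_k=\emptyset$ the inequality \eqref{eq:suff} contradicts $a_k(\gamma_k)=\alpha$. Hence, for those eigenvalues too, \eqref{eq:cross} gives a nodal solution outside a set $\Lambda(\beta)$ with the same three properties. This contains \cite[Theorem~1.6]{BT}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Lemma~\ref{lem:ratio} below, after a dilation and a translation we find smooth bounded domains $D_1,D_2$ with disjoint closures such that
$$
\lambda_1(p;D_1)<\lambda_1(p;D_2),\qquad\lambda_1(q;D_2)<\lambda_1(q;D_1).
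$$
Let $D:=D_1\cup D_2$. Take smooth connected domains $\Omega_n\supset D$, contained in a fixed ball, with $|\Omega_n\setminus D|\to0$. Weak limits of sequences $v_n\in W_0^{1,r}(\Omega_n)$ vanish a.e.\ outside $D$, and hence belong to $W_0^{1,r}(D)$.

For $r\in\{p,q\}$, the minimizer of $Q_r$ on $W_0^{1,r}(D)$ is unique up to a factor. Consequently,
$$
\mu_r:=\liminf_{n\to\infty}\lambda_2(r;\Omega_n)>\lambda_1(r;D).
$$
Otherwise the normalized positive and negative parts of second eigenfunctions in $\Omega_n$ would converge, along a subsequence, to two minimizers with disjoint supports. Fix $\beta$ with
$$
\lambda_1(q;D_2)<\beta<\min\{\mu_q,\lambda_1(q;D_1)\}.
$$

For $\gamma>0$, the functional $R_\gamma$ is weakly lower semicontinuous on $\{\|v\|_p=1\}$ and attains its minimum $\bar\alpha$ over $W_0^{1,p}(D)\setminus\{0\}$. As $\gamma\to0$, we have $\bar\alpha\to\lambda_1(p;D_1)$, and the normalized minimizers approach plus or minus the first eigenfunction of $-\Delta_p$ in $D_1$, at which $G>0$. Fix $\gamma>0$ so small that $\bar\alpha<\mu_p$ and every minimizer $v$ satisfies $G(v)>0$ and $v\not\equiv0$ in $D_1$.

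Then also $v\not\equiv0$ in $D_2$. Otherwise, take $\psi\in C_c^\infty(D_2)$ with $G(\psi)<0$. For some $c>0$ and small $t>0$ we would get
$$
H_{\bar\alpha}(v+t\psi)+\omega_\gamma(G(v+t\psi))=-ct^q+o(t^q)<0,
$$
contrary to minimality. Since $|v|$ is also a minimizer, the strong maximum principle shows that $v$ has a strict sign in each $D_i$. Changing the sign of $v$ in $D_i$ does not change $R_\gamma(v)$. So the normalized minimizers form four nonempty disjoint compact subsets of $L^p$, one for each choice of signs. Let $\mathcal M$ be the one with $v>0$ in $D_1$ and $v<0$ in $D_2$, and let $\rho>0$ be less than its $L^p$-distance from the other three.

Let $v_n$ minimize $R_\gamma$ over
$$
\{v\in W_0^{1,p}(\Omega_n):\ \|v\|_p=1,\ \dist_{L^p}(v,\mathcal M)\le\rho\}.
$$
Then $\alpha_n:=R_\gamma(v_n)\le\bar\alpha$. A subsequence of $\{v_n\}$ converges weakly, and strongly in $L^p$, to a minimizer in $D$ within $\rho$ of $\mathcal M$, hence to an element $v\in\mathcal M$. For large $n$ in this subsequence the distance constraint is inactive, so $v_n$ is a critical point of $R_\gamma$. Moreover, $v_n$ changes sign, and $G(v_n)>0$ because $\liminf G(v_n)\ge G(v)>0$. A multiple of $v_n$ is therefore a nodal solution of $(GEV;\alpha_n,\beta)$ in $\Omega_n$, while $\alpha_n<\lambda_2(p;\Omega_n)$ and $\beta<\lambda_2(q;\Omega_n)$.
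\end{proof}

\appendix
\section{The ratio of the first eigenvalues}\label{app}

The ratio in the next lemma is studied in \cite{BBP}. We need only the following fact, for which we give a direct proof.

\begin{lemma}\label{lem:ratio}
Let $N\ge2$ and $1<q<p$. The dilation invariant ratio $\lambda_1(p;D)^{1/p}/\lambda_1(q;D)^{1/q}$ is not constant on the class of smooth bounded domains $D\subset\R^N$.
\end{lemma}
\begin{proof}
Let $q\le N$. In a ball $B$ take a compact set $A$ of zero $q$-capacity and positive $p$-capacity. One can use a point if $p>N$, and a Cantor set of dimension in $(N-p,N-q)$ if $p\le N$, see \cite[Chapter~2]{HKM}. Then $B\setminus A$ is connected, and $\lambda_1(q;B\setminus A)=\lambda_1(q;B)$. On the other hand, $\lambda_1(p;B\setminus A)>\lambda_1(p;B)$, since the first eigenfunction in $B$ is continuous and positive on $A$. It remains to exhaust $B\setminus A$ by smooth domains.

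Let $q>N$, $r\in\{p,q\}$ and $\theta=\theta_r:=(r-N)/(r-1)\in(0,1)$. The first eigenfunction in the annulus $A_\varepsilon:=\{\varepsilon<|x|<1\}$ is radial. The substitution $y=|x|^\theta$ gives $\lambda_1(r;A_\varepsilon)=\theta^r\nu(\varepsilon^\theta)$, where
$$
\nu(\delta):=\min_{v\in W_0^{1,r}(\delta,1)\setminus\{0\}}\frac{\int_\delta^1|v'|^r\,dy}{\int_\delta^1|v|^r\,y^{N/\theta-1}\,dy},\qquad 0\le\delta<1 .
$$
We claim that
\begin{equation}\label{eq:nu}
\nu(0)+\delta\le\nu(\delta)\le(1-\delta)^{-r}\nu(0).
\end{equation}
The upper bound follows by mapping $(0,1)$ affinely onto $(\delta,1)$, as the weight is increasing.

For the lower bound, let $v\ge0$ be a minimizer for $\nu(\delta)$ with $\max v=v(y_0)=1$. It is concave, its denominator is at most $1$, and $\int_\delta^{y_0}|v'|^r\,dy\ge1$. Stretch the part of $v$ on $(\delta,y_0)$ affinely to $(0,y_0)$. This does not decrease the denominator. Since $r>2$, it decreases the numerator by at least $1-(1-\delta)^{r-1}\ge\delta$. This proves \eqref{eq:nu}.

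By \eqref{eq:nu}, $\lambda_1(r;A_\varepsilon)^{1/r}=c_r(1+e_r(\varepsilon))$, where $c_r>0$ and $e_r(\varepsilon)$ is comparable to $\varepsilon^{\theta_r}$ as $\varepsilon\to0$. As $N\ge2$, we have $\theta_q<\theta_p$, so the ratio is not constant in $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} T.~Bartsch, Z.~Liu, On a superlinear elliptic $p$-Laplacian equation, J. Differential Equations 198 (2004), 149--175.

\bibitem{B26} V.~Bobkov, On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms, arXiv:2609.25768.

\bibitem{BT15} V.~Bobkov, M.~Tanaka, On positive solutions for $(p,q)$-Laplace equations with two parameters, Calc. Var. Partial Differential Equations 54 (2015), 3277--3301.

\bibitem{BT18} V.~Bobkov, M.~Tanaka, Remarks on minimizers for $(p,q)$-Laplace equations with two parameters, Commun. Pure Appl. Anal. 17 (2018), 1219--1253.

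\bibitem{BT} V.~Bobkov, M.~Tanaka, On sign-changing solutions for $(p,q)$-Laplace equations with two parameters, Adv. Nonlinear Anal. 8 (2019), 101--129; arXiv:1606.06092.

\bibitem{BT22} V.~Bobkov, M.~Tanaka, Multiplicity of positive solutions for $(p,q)$-Laplace equations with two parameters, Commun. Contemp. Math. 24 (2022), 2150008.

\bibitem{BT23} V.~Bobkov, M.~Tanaka, Abstract multiplicity results for $(p,q)$-Laplace equations with two parameters, arXiv:2308.16581.

\bibitem{BF} L.~Brasco, G.~Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, Kodai Math. J. 37 (2014), 769--799.

\bibitem{BBP} L.~Briani, G.~Buttazzo, F.~Prinari, On a class of Cheeger inequalities, Ann. Mat. Pura Appl. 202 (2023).

\bibitem{CD} S.~Cingolani, M.~Degiovanni, Nontrivial solutions for $p$-Laplace equations with right-hand side having $p$-linear growth at infinity, Comm. Partial Differential Equations 30 (2005), 1191--1203.

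\bibitem{CFG} M.~Cuesta, D.~de Figueiredo, J.-P.~Gossez, The beginning of the Fu\v{c}ik spectrum for the $p$-Laplacian, J. Differential Equations 159 (1999), 212--238.

\bibitem{CFG2} M.~Cuesta, D.~de Figueiredo, J.-P.~Gossez, A nodal domain property for the $p$-Laplacian, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 669--673.

\bibitem{De} K.~Deimling, Ordinary Differential Equations in Banach Spaces, Lecture Notes in Math. 596, Springer, 1977.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, O.~Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford University Press, 1993.

\bibitem{I} Y.~Il'yasov, On extreme values of Nehari manifold method via nonlinear Rayleigh's quotient, Topol. Methods Nonlinear Anal. 49 (2017), 683--714.

\bibitem{L} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219; The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, Comm. Partial Differential Equations 16 (1991), 311--361.

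\bibitem{MM} S.~Marano, S.~Mosconi, Some recent results on the Dirichlet problem for $(p,q)$-Laplace equations, arXiv:1703.10831.

\bibitem{PS} P.~Pucci, J.~Serrin, The Maximum Principle, Birkh\"auser, 2007.

\bibitem{QSS} H.~Ramos Quoirin, G.~Siciliano, K.~Silva, Critical points with prescribed energy for a class of functionals depending on a parameter: existence, multiplicity and bifurcation results, arXiv:2202.10175.

\bibitem{S} M.~Struwe, Variational Methods, 4th ed., Springer, 2008.

\end{thebibliography}

\end{document}
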